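\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Cm}{C_{\mathfrak m}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\bf Six Cylinders Touching a Ball:\\[.2cm] Linking, Chirality and Monodromy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hfill{\sf Let's all move one place on.}

\hfill{\it Lewis Carroll}

\begin{abstract}\noindent
We study the global structure of the space of six equal cylinders touching the unit ball. Cylinders of radius greater than one can be linked in exactly four ways, up to reflection. The record configuration $\Cm$ cannot be moved to its mirror image while the radius stays greater than one, as Ogievetsky and Shlosman conjectured. For unit cylinders we find the monodromy group of the parallel ring: it has order $1152$, and it realizes only $72$ of the $720$ permutations.
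\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{configuration} is a family of equal infinite circular cylinders with disjoint interiors, all touching the unit ball. W.~Kuperberg asked how many unit cylinders a configuration can contain, and what the space $\Z$ of configurations of six unit cylinders looks like \cite{K}. The answer to the first question is six \cite{MR,G}. The present paper is about the second.

Three configurations play a special role. The ring $C_6$ consists of six parallel unit cylinders. The configuration $O_6$ consists of three mutually perpendicular pairs of parallel unit cylinders. The configuration $\Cm$, found by Ogievetsky and Shlosman \cite{OS} by unlocking the ring, has radius $\frac18(3+\sqrt{33})$, the largest known. They proved that $\Cm$ and $O_6$ are strict local maxima of the radius \cite{OS1,OS2}, and deduced that $\Z$ is disconnected.

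Those results come from second-order expansions at a single point. In \cite[Section 2.3]{OS2} the same authors raised global questions, which such expansions cannot decide.
\begin{itemize}
\item Can $\Cm$ be moved to its mirror image through configurations of radius greater than $1$? They conjectured that it cannot.
\item Which permutations and reversals of the cylinders are produced by motions? For $\Cm$ and radius at least $1$ they conjectured that only the six rigid symmetries occur.
\item Up to which radius can all permutations and reversals be produced?
\end{itemize}

We prove the first conjecture. The second becomes true if the radius is required to stay greater than $1$. At radius $1$ it is false, and we determine the group exactly: it has order $1152$. The unit cylinders fall into two triples which no motion can mix. This is in contrast with twelve unit balls touching a unit ball, which can be permuted at will \cite[Appendix to Chapter 1]{CS}. The threshold in the third question lies between $0.914$ and $1$.

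These statements follow from a description of how the cylinders can be linked. The configuration $O_6$ turns out to be the only point of $\Z$ at which the linking is not governed by a tree. This gives a new proof of its rigidity, with no expansion at all. For radius greater than $1$, exactly four of the ten possible linking patterns survive. The main analytic step is a sharp inequality, obtained from the Gauss--Bonnet formula, which says that lines linked ``in two blocks'' never beat the ring.

Several of our tools have a history. Linking signs and twin (homologous) lines come from the isotopy theory of skew lines \cite{VV}. Sign matrices have been used in Littlewood's problem on mutually touching cylinders \cite{Ko,H}. Disjoint great semicircles were studied by Panina \cite{P}, and the relation between pentagon-free sign patterns and trees is due to Cameron \cite{C}. Quaternions were applied to Kuperberg's problem by Mati\'c, Radoi\v ci\'c and Spomer \cite{MRS}, who also found the largest radius for four cylinders.

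Two problems are not solved here. We do not prove that $\Cm$ is the global maximum; the best published upper bound for the radius is $1.252$ \cite{G}, and our results only reduce the problem to four linking types. Nor do we find the exact number of components of $\Z$.

The paper is organized as follows. Section 2 fixes the notation and states the theorems. Section 3 relates the cylinders to disjoint semicircles. Section 4 proves the two-block inequality. Section 5 treats radius greater than $1$, and Section 6 treats the monodromy.

\section{Preliminaries}

\subsection{Configuration manifold}

We replace each cylinder by its generator tangent to the unit sphere. Let $d_{ij}$ be the distance between the lines $i$ and $j$, and let $D=\min d_{ij}$. Cylinders of radius $r$ do not overlap exactly when $D\ge 2r/(1+r)$. Thus $\Z$ is the set of six-tuples of tangent lines with $D\ge1$. Its subset where $D>1$ is denoted by $\Z^{>}$.

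An oriented tangent line is given by its point of tangency $x$ and its unit direction $\xi$. Put $m=x\times\xi$. Any orthonormal pair $(\xi,m)$ defines such a line, with $x=\xi\times m$. For two lines put
\begin{equation}\label{G}
G_{ij}=m_i\cdot\xi_j+m_j\cdot\xi_i=(x_i-x_j)\cdot(\xi_i\times\xi_j),\qquad \eps_{ij}=\sgn G_{ij}.
\end{equation}
Parallel lines have $\eps_{ij}=0$. For non-parallel lines $d_{ij}=|G_{ij}|/|\xi_i\times\xi_j|$. Reversing a line changes all the signs in which it takes part. A reflection of the space changes all the signs.

We use the following terms.
\begin{itemize}
\item A \emph{bundle} is a maximal set of parallel lines of the configuration.
\item A \emph{cut} is an orientation of the lines, equal on parallel lines, together with a partition into at least two parts, such that all pairs of lines from different parts have the same nonzero sign. This is the \emph{sign of the cut}.
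\item Among pairwise skew lines, $i$ and $j$ are \emph{twins} if $\eps_{ik}\eps_{jk}$ is the same for all $k\neq i,j$. This does not depend on the orientations.
\item Five pairwise skew lines form a \emph{pentagon} if they can be oriented and numbered mod $5$ so that $\eps_{ij}=+$ exactly for $j=i\pm1$.
\item A configuration is \emph{separated} if $\eps_{ij}\,m_i\cdot\xi_j>0$ for all $i\ne j$. Geometrically, the central projections of the lines to the sphere are semicircles with disjoint closures.
\end{itemize}

\subsection{Linking types}

\begin{theorem}\label{T1}
Every configuration in $\Z$ which is not congruent to $O_6$ is a limit of separated configurations and contains no pentagon. The configuration $O_6$ is not such a limit. In particular, it is isolated in $\Z$ mod $SO(3)$.
\end{theorem}

The last assertion is the rigidity theorem of \cite{OS2}.

\begin{theorem}\label{T2}
Let a configuration in $\Z^>$ have no parallel lines. After renumbering, reorienting and possibly reflecting it, the set of its negative pairs is one of
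\[
{\rm I}:\{12,34,56\},\quad {\rm II}:\{12,34\},\quad {\rm III}:\{12,23,45\},\quad {\rm IV}:\{12,23\}.
\]
All four types occur. The configuration $\Cm$ has type {\rm I}.
\end{theorem}

\subsection{Connected components}

Define three subsets of $\Z^>$, now allowing parallel lines.
\begin{itemize}
\item $X\in\Z_s$, for $s=\pm$, if $X$ has a cut of sign $s$ into three pairs, at least two of which have sign $-s$.
\item $X\in\Z_0$ if $X$ has a cut into two triples, one containing at least two negative pairs and the other at least two positive pairs.
\end{itemize}

\begin{theorem}\label{T3}
The space $\Z^>$ is the disjoint union of the nonempty relatively open sets $\Z_+$, $\Z_-$ and $\Z_0$. The configuration $\Cm$ lies in one of $\Z_\pm$ and its mirror image in the other. Hence they belong to different components of $\Z^>$, and $\Z^>$ has at least three components.
\end{theorem}

The three sets are invariant under rotations and renumbering, so the theorem also holds in the quotient.

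A motion which brings a configuration back to itself permutes the lines and reverses some of them. The resulting signed permutations form the \emph{monodromy group}, a subgroup of the group $\mathbb W$ of all $2^6\cdot 6!=46080$ signed permutations. Number the lines of $C_6$ cyclically and orient them alike.

\begin{theorem}\label{T4}
\begin{itemize}
\item[(a)] The monodromy group of $C_6$ in $\Z$ has order $1152$. Its image in $\mathbb S_6$ is the stabilizer, of order $72$, of the partition $\{1,3,5\}\sqcup\{2,4,6\}$. The monodromy group of $\Cm$ in $\Z$ is conjugate to it.
\item[(b)] No configuration in $\Z$ admits all permutations. For cylinders of radius at most $0.914$ the monodromy group of the ring is all of $\mathbb W$.
\item[(c)] The monodromy group of $\Cm$ in $\Z^>$ is its rotation group $\mathbb D_3$.
\end{itemize}
\end{theorem}

About $\Cm$ we need only the following facts from \cite{OS,OS1}. It has $D=\sqrt{12/11}$ and no parallel lines. A group $\mathbb D_3$ of rotations permutes its lines simply transitively. It is joined to $C_6$ by a path in $\Z$.

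\section{Separated configurations}

\subsection{Five lines and four lines}

If $\sum_j k_j\xi_j=0$, then for each $i$
\begin{equation}\label{row}
\sum_{j\ne i}(m_i\cdot\xi_j)\,k_j=0 .
\end{equation}
In a separated configuration the coefficients of this equation have the signs $\eps_{ij}$.

\begin{lemma}\label{pent}
A separated configuration contains no pentagon.
\end{lemma}

\begin{proof}
Suppose it does, and let $L\subset\mathbb R^5$ be the space of linear dependencies between the five directions. Then $\dim L\ge2$.

Let $k\in L$ have at most three positive and at most three negative entries. Assign signs to its zero entries so that one sign occurs twice and the other three times. The two indices with the rarer sign are $i\pm1$ or $i\pm2$ for some $i$. Then the four terms in (\ref{row}) are all $\ge0$ or all $\le0$. So they vanish, and $k=0$.

Hence every nonzero $k\in L$ has at least four positive or at least four negative entries. This divides the connected set $L\setminus\{0\}$ into two disjoint open sets exchanged by $k\mapsto-k$, which is impossible.
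\end{proof}

\begin{corollary}\label{split}
Consider at least three pairwise skew oriented lines without a pentagon. Let $K$ be a set of at least two of them, and let some line outside $K$ have the same sign with all lines of $K$. Then $K$, with its given orientation, has a cut into two parts. Moreover, the family contains twins.
\end{corollary}

\begin{proof}
Reverse the lines $2$ and $3$ of a pentagon. Line $0$ becomes positive with all the others, and the positive pairs among those form the path $1,3,2,4$. Therefore the graph of positive pairs in $K$ has no induced path on four vertices. By Seinsche's theorem \cite{S}, such a graph or its complement is disconnected. This gives the cut.

For the last claim, orient the lines so that one of them is positive with the rest. Cut the rest in two, then cut a part with at least two lines, and so on. Every line outside a part has a constant sign with it. We arrive at a part with exactly two lines, and these are twins.
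\end{proof}

\begin{lemma}\label{four}
Let four lines be separated, and let $\sum k_j\xi_j=0$ with $k\neq0$.
\begin{itemize}
\item[(a)] If all six signs are equal, then two of the $k_j$ are positive and two are negative.
\item[(b)] If $\eps_{12}$ differs from the other five signs, then $k_1k_2<0$ and $k_3k_4<0$.
\end{itemize}
In both cases any three of the directions are linearly independent. In case {\rm(b)}, $\xi_3$ and $\xi_4$ lie on the same side of the plane spanned by $\xi_1,\xi_2$, and vice versa.
\end{lemma}

\begin{proof}
(a) By (\ref{row}), both signs remain after any one entry of $k$ is deleted.

(b) If $k_3,k_4\ge0$, then (\ref{row}) for $i=1,2$ gives $k_1,k_2\ge0$, and then (\ref{row}) for $i=3,4$ gives $k=0$. If $k_1,k_2\ge0$, then (\ref{row}) for $i=3,4$ gives $k_3,k_4\le0$, and the previous case applies to $-k$.

No entry of $k$ vanishes, which gives the independence. The last claim follows from $k_3\det(\xi_1,\xi_2,\xi_3)+k_4\det(\xi_1,\xi_2,\xi_4)=0$ and the symmetric identity.
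\end{proof}

\subsection{Parallel lines}

Call two parallel lines \emph{antipodal} if their points of tangency are antipodal. For non-parallel lines, the distance is the difference of their \emph{heights} along the common normal. All heights lie in $[-1,1]$.

\begin{lemma}\label{anti}
Let $X\in\Z$ be congruent neither to $C_6$ nor to $O_6$. Then $X$ has no antipodal pair. Equally oriented parallel lines of $X$ have the same sign with every other line, and each bundle has at most three lines.
\end{lemma}

\begin{proof}
Six parallel lines with $D\ge1$ form $C_6$, so not all lines of $X$ are parallel. Suppose that the lines $1,2$ are parallel to $e_y$ and touch the sphere at $\pm e_z$. Let $j$ be a line not parallel to them. Along the common normal the three heights are $t,-t,h$, with $|h\pm t|\ge1$. So $(|t|,|h|)$ is $(0,1)$ or $(1,0)$. In other words,
\begin{equation}\label{alt}
x_j=\pm e_x,\quad\text{or the line $j$ lies in the plane } z=0 .
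\end{equation}

Suppose a third line is parallel to $e_y$. It touches at $(p,0,q)$ with, say, $p>0$. It is at distance $|q|<1$ from every non-parallel line in the plane $z=0$. It is at distance $1-p<1$ from every non-parallel line touching at $e_x$. So there is just one non-parallel line, and it touches at $-e_x$. Then the bundle touches the sphere within the half-circle $p\ge0$ and has at most four lines. This gives at most five lines in all, a contradiction.

Thus (\ref{alt}) applies to four lines. At most two touch at $\pm e_x$. At most two lie in the plane $z=0$, since they must be parallel. So there are lines $3,4$ in this plane, forming an antipodal pair with points of tangency $\pm w$, and lines $5,6$ touching at $\pm e_x$. Apply the same reasoning to the pair $3,4$. The lines $5,6$ do not touch at $\pm e_z$, so they lie in $w^\perp$. Hence $w=\pm e_y$ and $X=O_6$. This proves the first claim.

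If a line has opposite signs with two equally oriented parallel lines, its height lies between theirs. Their heights then differ by $2$, so they are antipodal. This proves the second claim. It follows that a bundle lies on one side of any other line, and so touches the sphere within a closed half-circle. Its points of tangency are at least $\pi/3$ apart and no two are antipodal. So there are at most three.
\end{proof}

\begin{lemma}\label{res}
Suppose that $D>1$, or that $D\ge1$ and there is no antipodal pair, or that all the lines are parallel. Orient parallel lines alike. Then the configuration is a limit of separated ones. Moreover, for each bundle one can prescribe a sign to be taken by all its pairs.
\end{lemma}

\begin{proof}
For non-parallel lines put $h_{ij}=\eps_{ij}\,m_i\cdot\xi_j/|\xi_i\times\xi_j|$. Then $h_{ij}\le1$ and $d_{ij}=h_{ij}+h_{ji}$. So $h_{ij}>0$ if $d_{ij}>1$.

If $d_{ij}=1$, we may have $h_{ij}=0$, but only when the line $i$ lies in the plane $x_j^\perp$, that is, $m_i=\pm x_j$. For a given $j$ there is at most one such $i$, because two would be antipodal. Also, no line $j'$ is parallel to such a $j$, because then $d_{ij'}=|x_j\cdot x_{j'}|<1$. For each such $j$ replace $\xi_j$ by $\xi_j\cos\delta+x_j\sin\delta$, keeping all the vectors $m$ fixed. For small $\delta$ of the appropriate sign this makes $h_{ij}$ positive.

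Now all non-parallel pairs are separated. In each bundle, with direction $\xi$, replace $(\xi,m_i)$ by
\[
(\xi\cos\delta'+m_i\sin\delta',\ \ m_i\cos\delta'-\xi\sin\delta'),
\]
where $|\delta'|$ is small enough to keep those pairs separated. Within the bundle the new value of $m_i\cdot\xi_j$ is $(m_i\cdot m_j-1)\sin\delta'\cos\delta'$. It is symmetric in $i,j$ and has the sign of $-\delta'$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

The first assertion follows from Lemmas \ref{anti}, \ref{res} and \ref{pent}, since nonzero signs are stable.

Let $P_1,P_2,P_3$ be the pairs of $O_6$ touching at $\pm e_x,\pm e_y,\pm e_z$, with directions $e_z,e_x,e_y$. By (\ref{G}), a line of $P_a$ has opposite signs with the two lines of $P_{a+1}$ and equal signs with the two lines of $P_{a-1}$. These twelve signs persist near $O_6$, and they exclude twins. Indeed, a line of $P_a$ and a line of $P_{a+1}$ are told apart by the pair $P_{a+2}$. For the two lines $i,j$ of $P_a$, the product $\eps_{ik}\eps_{jk}$ is $-$ on $P_{a-1}$ and $+$ on $P_{a+1}$. By Corollary \ref{split}, a neighborhood of $O_6$ contains no separated configuration, and hence no limit of such. \qed

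\medskip
Call a cut of six lines \emph{balanced} if it has at least three parts, each with at most three lines.

\begin{lemma}\label{bal}
Every separated configuration of six lines has a balanced cut. So does every $X\in\Z$, unless it is congruent to $O_6$ or $C_6$ or consists of two bundles of three lines.
\end{lemma}

\begin{proof}
By Lemma \ref{anti}, each bundle behaves as a single line of weight at most $3$, and there are no pentagons. Cuts exist: take one bundle against the rest. Choose a cut whose largest part $K$ is as small as possible.

If $K$ contains two or more bundles, Corollary \ref{split} cuts it into $K_1$ and $K_2$. Merge all lines outside $K$ into one part and reverse them if necessary. This gives a cut into $K_1$, $K_2$ and the rest. If $|K|\ge4$, this contradicts the choice of the cut. So all parts have at most three lines. If there are only two parts, one of them contains two bundles, and the same operation gives a balanced cut.
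\end{proof}

\section{Two blocks}

\subsection{Notation}

Regard $m_i$ as a unit tangent vector to the sphere at the point $\xi_i$. Suppose that $\xi_j\ne-\xi_i$. Let $\omega_{ij}\in(0,2\pi)$ be the counterclockwise angle from $m_i$ to $m_j$, after parallel transport along the shortest arc. Then $\omega_{ji}=2\pi-\omega_{ij}$.

For non-parallel lines, let $v_{ij}$ be the unit tangent at $\xi_i$ pointing to $\xi_j$, and let $m_j'$ be the transport of $m_j$ to $\xi_i$. By (\ref{G}),
\begin{equation}\label{om}
d_{ij}=|(m_i-m_j')\cdot v_{ij}|\le|m_i-m'_j|=2\sin(\omega_{ij}/2).
\end{equation}
For parallel lines $d_{ij}=2\sin(\omega_{ij}/2)$.

For a separated pair, let $\psi_{ij}\in(0,\pi)$ be the counterclockwise angle from $x_i$ to $v_{ij}$, taken mod $\pi$. The vectors $v_{ij}$ with $\eps_{ij}=+$ lie on one side of the axis $\pm x_i$, and those with $\eps_{ij}=-$ on the other. We have
\begin{equation}\label{psi}
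\omega_{ij}=\pi+\psi_{ij}-\psi_{ji},\qquad
d_{ij}=\sin\psi_{ij}+\sin\psi_{ji}\le2\sin\tfrac12(\psi_{ij}+\psi_{ji}).
\end{equation}
The sum of the angles $\omega$ along a closed path is therefore a sum over its vertices. A vertex $i$ with predecessor $j$ and successor $k$ contributes $\pi+\psi_{ik}-\psi_{ij}$. Writing $\angle jik$ for the angle of the spherical triangle, this contribution is
\begin{equation}\label{turn}
\begin{array}{ll}
\pi-\angle jik&\text{at a left turn with }\eps_{ij}=\eps_{ik},\\
\angle jik&\text{at a right turn with }\eps_{ij}=-\eps_{ik}.
\end{array}
\end{equation}

\subsection{The inequality}

A configuration \emph{has two blocks} if it can be oriented, with parallel lines alike, and divided into sets $A$ and $B$ as follows. All signs within $A$ are $\le0$, all signs within $B$ are $\ge0$, and all signs between $A$ and $B$ are equal and nonzero. One of the sets may be empty.

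\begin{proposition}\label{two}
If $N\ge4$ tangent lines with $D>1$ have two blocks, then $D\le2\sin(\pi/N)$. In particular, no configuration in $\Z^>$ has two blocks.
\end{proposition}

\begin{proof}
By Lemma \ref{res}, the configuration is a limit of separated ones in which all signs within $A$ are $-$ and all signs within $B$ are $+$. For each of these we find $N$ positive angles with sum at most $2\pi$. Each angle $\omega$ is attached to a pair of lines, and bounds its distance by $2\sin(\omega/2)$ through (\ref{om}) or (\ref{psi}). These angles and bounds pass to the limit, and one of the angles is at most $2\pi/N$. So it suffices to find the angles.

\medskip\noindent\emph{Step 1: equal signs.}
Suppose that all signs among four or more separated lines are equal. By Lemma \ref{four}(a) and Carath\'eodory's theorem, their directions are the vertices of a convex spherical polygon. By (\ref{turn}) and the Gauss--Bonnet formula, the counterclockwise sum of the angles $\omega$ around this polygon, or around any subpolygon, equals $2\pi$ minus its area. If $|A|\le1$ or $|B|\le1$, we can make all signs equal by reversing at most one line, and we are done.

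\medskip\noindent\emph{Step 2: reduction to four lines.}
Let $|A|=p\ge2$ and $|B|=q\ge2$. Reversing $B$ if necessary, let the sign between the blocks be $+$.

For $a\in A$, the lines of $B$ together with $a$ have equal signs. Their directions form a convex polygon $\xi_a,\xi_{b_1},\dots,\xi_{b_q}$, listed counterclockwise. (For $q=2$ this is a triangle, which is nondegenerate by Lemma \ref{four}(b).) By Lemma \ref{four}(b) the order of the $b_i$ does not depend on $a$. Likewise there is an order on $A$ such that $-\xi_b,\xi_{a_1},\dots,\xi_{a_p}$ is a counterclockwise convex polygon for every $b\in B$. By Step 1,
\begin{equation}\label{chain}
\sum_{i<p}\omega_{a_ia_{i+1}}\le\omega_{a_1a_p},\qquad \sum_{i<q}\omega_{b_ib_{i+1}}\le\omega_{b_1b_q}.
\end{equation}

Rename the lines $a_p,a_1,b_1,b_q$ as $1,2,3,4$. All determinants $\det(\xi_i,\xi_j,\xi_k)$ with $i<j<k$ are positive, so $1234$ is a counterclockwise convex quadrilateral. Put
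\begin{align*}
\Omega_1&=\omega_{21}+\omega_{34}+\omega_{13}+\omega_{42},\\
\Omega_2&=\omega_{21}+\omega_{34}+(\psi_{14}+\psi_{41})+(2\pi-\psi_{23}-\psi_{32}).
\end{align*}
In view of (\ref{chain}), it remains to show that $\min(\Omega_1,\Omega_2)\le2\pi$.

\medskip\noindent\emph{Step 3: the quadrilateral.}
Let the diagonals meet at $V$, and let $\vartheta=\angle1V2$. The path $2,1,3,4,2$ turns right at $1$ and $2$, and left at $3$ and $4$. By (\ref{turn}),
\[
\Omega_1=\angle213+\angle124+2\pi-\angle134-\angle243
=2\pi+{\rm area}(V12)-{\rm area}(V34).
\]
By (\ref{psi}),
\begin{align*}
\Omega_2-\Omega_1&=(\psi_{14}-\psi_{13})+(\psi_{41}-\psi_{42})+(\psi_{24}-\psi_{23})+(\psi_{31}-\psi_{32})\\
&=(\angle V14-\angle V41)+(\angle V23-\angle V32).
\end{align*}

Let $y_j$ be the tangent of half the distance from $V$ to $\xi_j$, and let $z=e^{i\vartheta/2}$. The formula for the area of a spherical triangle with two given sides and the included angle gives
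\[
\tfrac12(2\pi-\Omega_1)=\arg\bigl[(1+y_3y_4z^2)(1+y_1y_2\bar z^2)\bigr].
\]
Napier's analogy in the triangle $V14$ reads $\tan\frac12(\angle V14-\angle V41)=\frac{y_4-y_1}{y_4+y_1}\tan\frac\vartheta2$, and similarly in $V23$. Hence
\[
\tfrac12(\Omega_2-\Omega_1)=\arg\bigl[(y_4z+y_1\bar z)(y_3z+y_2\bar z)\bigr].
\]
Both arguments lie in $(-\pi,\pi)$. Expanding, we find
\[
(1+y_3y_4z^2)(1+y_1y_2\bar z^2)=(y_4z+y_1\bar z)(y_3z+y_2\bar z)+(1-y_1y_3)(1-y_2y_4).
\]
The last term is positive, because the diagonals are shorter than $\pi$. Adding a positive number moves the argument towards $0$. So $2\pi-\Omega_1$ lies between $0$ and $\Omega_2-\Omega_1$. That is, $2\pi$ lies between $\Omega_1$ and $\Omega_2$.
\end{proof}

\section{Radius greater than one}

\subsection{Classification}

We prove Theorems \ref{T2} and \ref{T3}, except for the existence of the types II--IV, which is shown in the next two subsections.

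Let $X\in\Z^>$. It does not have two blocks, so by Lemma \ref{bal} it has a balanced cut. After a reflection we may assume that the sign of the cut is $+$. Refine the cut so that each part is connected by pairs of sign $\le0$.

Suppose first that all parts have at most two lines. If at most one pair is negative, then $X$ has two blocks. So at least two pairs are negative, and $X\in\Z_+$. Without parallel lines, this is type I or II.

Now suppose that a part $A$ has three lines. The remaining triple $B$ consists of at least two parts, so it contains at least two positive pairs. If $A$ is a bundle, then $X$ has at most one negative pair, and so has two blocks. Otherwise $A$ contains at least two negative pairs, by Lemma \ref{anti}. Thus $X\in\Z_0$. Without parallel lines, $A$ has two or three negative pairs, and $B$ has none or one. The case (three, none) has two blocks. The case (two, one) is type III, and (two, none) is type IV. The case (three, one) becomes type IV after a reflection and a reversal of $B$.

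The sets $\Z_\pm,\Z_0$ are defined by nonzero signs, so they are open. To see that they are disjoint, perturb the lines to be pairwise skew and look at the twins.
\begin{itemize}
\item In $\Z_s$ the twins are exactly the three pairs of the cut. Indeed, let $i,j$ lie in different pairs, the pair of $i$ having sign $-s$. Then $\eps_{ik}\eps_{jk}$ is $-$ when $k$ is the partner of $i$, and $+$ when $k$ is in the third pair. The sign $s$ is recovered as $\eps_{ij}\eps_{jk}\eps_{ki}$, for one line from each pair. This product does not depend on the orientations.
\item In $\Z_0$, every line of the first triple has a negative partner in it, and every line of the second has a positive partner in it. So no twins lie in different triples, and the six lines cannot be matched into three pairs of twins.
\end{itemize}

Finally, count for each line the triples $ijk$ containing it with $\eps_{ij}\eps_{jk}\eps_{ki}=-$. For the lines $2$ and $6$ the counts are $(6,6)$, $(5,2)$, $(7,3)$ and $(6,2)$ in the types I--IV. The rotations of $\Cm$ act transitively on its lines, so $\Cm$ has type I. A reflection exchanges $\Z_+$ and $\Z_-$.

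\subsection{Near the ring}\label{ring}

Let $C_6$ have direction $\xi$. Its vectors $m_i$ form a regular hexagon $\mu_1,\dots,\mu_6$ in $\xi^\perp$, numbered counterclockwise. The unit vectors $f_i=\mu_i-\mu_{i+1}$ turn by $\pi/3$ at each step.

Consider configurations tending to $C_6$ with $\xi_j-\xi_i=\lambda(p_j-p_i)+o(\lambda)$, where $p_i\in\xi^\perp$ and $\lambda\to0^+$. Since $G_{ij}=(m_i-m_j)\cdot(\xi_j-\xi_i)$, for $p_i\ne p_j$ we get
\begin{equation}\label{lim}
\eps_{ij}d_{ij}\to\frac{(\mu_i-\mu_j)\cdot(p_j-p_i)}{|p_j-p_i|}.
\end{equation}
For neighbors, this limit has modulus at least $1$ only if $p_{i+1}-p_i=t_if_i$ for some real $t_i$. Assume this, and put $s_i=t_i+t_{i+1}$. The hexagon $p$ closes up exactly when $s_{i+3}=s_i$ for all $i$. For $j=i+1,\,i+2,\,i+3$ the numerator in (\ref{lim}) equals
\[
t_i,\qquad \tfrac32s_i,\qquad s_i+s_{i+1}.
\]
In the last two cases, the modulus of the numerator is at least $|p_j-p_i|$ exactly when, respectively,
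\begin{equation}\label{cone}
(t_i-t_{i+1})^2\le6s_i^2,\qquad s_is_{i+1}\ge0 .
\end{equation}

\noindent\emph{Type II exists.} Take $t=(141,1,141,-59,201,-59)$. Then $(s_1,s_2,s_3)=(142,142,82)$, and all the inequalities (\ref{cone}) are strict. The signed area of the hexagon $p$ is
\[
\tfrac{\sqrt3}4\bigl[(t_1+t_2+t_3)^2-t_1^2-t_3^2-t_5^2\bigr]=-74\cdot\tfrac{\sqrt3}4 .
\]
Let $\xi_i$ have normal coordinates $\lambda p_i$ at $\xi$. For any $m_i$ near $\mu_i$, the sum $\Omega=\sum\omega_{i,i+1}$ equals $2\pi$ minus the signed spherical area. So $\Omega=2\pi+c\lambda^2+O(\lambda^4)$ with $c>0$.

Let $m_1$ be the transport of $\mu_1$, and choose the other $m_i$ so that all $\omega_{i,i+1}$ equal $\Omega/6$. The two vectors in the scalar product (\ref{om}) are then collinear up to an angle $O(\lambda^2)$. Hence
\[
d_{i,i+1}=2\sin(\Omega/12)\,(1-O(\lambda^4))>1
\]
for small $\lambda$. The other distances have limits greater than $1$. Exactly two disjoint pairs, $45$ and $61$, are negative.

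\subsection{Near the twisted ring}

Three consecutive lines of $C_6$ can be turned together about the radius of the middle one, without leaving $\Z$. Indeed, their heights along this radius are at least $\frac12$, while the heights of the other three are at most $-\frac12$. We call this motion a \emph{twist}. We now perturb the ring twisted through $\pi/2$.

\medskip\noindent\emph{Types III and IV exist.}
Take two points on the equator at distance $\pi/2$. Near each of them use coordinates $(y,\varphi)$, where $\varphi$ is the latitude and $y$ is the longitude measured away from the other point. Near each point we place three directions $\lambda p_1,\lambda p_2,\lambda p_3$, with
\[
p_3=-p_1,\qquad p_2-p_1=t_1\bigl(-\tfrac12,\tfrac{\sqrt3}2\bigr),\qquad p_3-p_2=t_2\bigl(\tfrac12,\tfrac{\sqrt3}2\bigr).
\]
Let $m_1$ and $m_3$ make the angles $\gamma$ and $-\gamma$ with the $y$-direction, where $\gamma=\pi/3-\eta\lambda^2$. Choose $m_2$, close to the $y$-direction, so that $\omega_{12}=\omega_{23}$. The parameters are as follows.
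\begin{itemize}
\item First triple: $(t_1,t_2)=(5,-2)$ and $\eta=\sqrt3$.
\item Second triple: $(t_1,t_2)=(-5,2)$ or $(-2,-1)$, and $\eta=-1/\sqrt3$.
\end{itemize}

Consider the distances within a triple, measuring the angles $\omega$ in the sense from $m_1$ to $m_3$. The arc $\xi_1\xi_3$ has its midpoint on the equator, so $\omega_{13}=2\gamma$. By the Gauss--Bonnet formula,
\[
\omega_{12}+\omega_{23}=\tfrac{2\pi}3-\bigl(2\eta+\tfrac{\sqrt3}4t_1t_2\bigr)\lambda^2+O(\lambda^3).
\]
The bracket is negative in all three cases. As in Subsection \ref{ring}, it follows that $d_{12},d_{23}>1$. The first inequality in (\ref{cone}) is strict, so $d_{13}>1$.

Between the triples, a pair containing a middle line has distance close to $\frac32$ or $2$. The outer lines have latitudes $\pm\phi$, where $\phi=\frac{3\sqrt3}4\lambda$. The northward component of $m$ is $-\sgn(\varphi)\sin\gamma$ in the first triple and $\sgn(\varphi')\sin\gamma'$ in the second. For two outer lines put $\kappa=y+y'$, so that
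\[
\xi\cdot\xi'=\sin\varphi\sin\varphi'-\cos\varphi\cos\varphi'\sin\kappa .
\]
By (\ref{G}), $G$ is the derivative of this expression when $\xi,\xi'$ move with velocities $m,m'$. The terms coming from the northward components carry the factor $(\sin\gamma-\sin\gamma')\sin\phi=O(\lambda^3)$. Therefore
\[
-G=(\cos\gamma+\cos\gamma')\cos\phi\cos\kappa+O(\lambda^3),\qquad |\xi\times\xi'|=\cos\kappa+O(\lambda^3).
\]
The distance is $1+(1-\frac{27}{32})\lambda^2+O(\lambda^3)>1$.

So $D>1$ for small $\lambda$. All signs between the triples are $-$. Within a triple, the signs of the pairs $12,23,13$ are those of $t_1,t_2,t_1+t_2$. After a reflection, the two choices for the second triple give the types III and IV. This completes the proofs of Theorems \ref{T2} and \ref{T3}. \qed

\section{Monodromy}

\subsection{Colors}

Represent an oriented tangent line by a unit quaternion $u$, defined up to sign by $\xi=u{\bf i}\bar u$ and $m=u{\bf j}\bar u$. Reversing the line replaces $u$ by $u{\bf k}$. If
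\[
\bar u_iu_j=w+c\,{\bf i}+b\,{\bf j}+a\,{\bf k},
\]
then $G_{ij}=4bc$. So $c\ne0$ for skew lines. Also $c\neq0$ for distinct lines of the same direction, since then $a=b=0$.

For disjoint lines, no two of which have opposite directions, put $\tau_{ij}=\sgn c=-\tau_{ji}$. These signs are locally constant. The product $\tau_{ijk}=\tau_{ij}\tau_{jk}\tau_{ki}$ is alternating in $i,j,k$ and does not depend on the signs of the quaternions.

For six lines, call $\prod_{k\ne i}\tau_{ik}$ the \emph{color} of the line $i$. Changing the sign of one $u_l$ changes all six colors, so the partition into color classes is well defined. The product of the six colors is $(-1)^{15}$, so both classes have odd size. For $C_6$ take $u_j=e^{{\bf i}\pi j/6}$. Then $\tau_{ij}=+$ for $i<j$, and the classes are $\{1,3,5\}$ and $\{2,4,6\}$.

\begin{lemma}\label{side}
Let four lines be separated, with $\eps_{13}=\eps_{14}=\eps_{23}=\eps_{24}$. Suppose that $\xi_3,\xi_4$ lie strictly on the same side of the plane spanned by $\xi_1,\xi_2$. Then $\tau_{13}\tau_{14}\tau_{23}\tau_{24}=1$.
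\end{lemma}

\begin{proof}
Let the common sign be $+$; the other case is the same. Move $\xi$ from $\xi_3$ to $\xi_4$ along the shortest arc. Then $m_1\cdot\xi$ and $m_2\cdot\xi$ stay positive. The vectors $\xi,\xi_1,\xi_2$ stay independent, so the unit vectors $m\perp\xi$ with $m\cdot\xi_1>0$ and $m\cdot\xi_2>0$ form a nonempty open arc, which varies continuously. Thus the line $3$ can be moved to the line $4$ while remaining skew to the lines $1$ and $2$. Its quaternion arrives at $\pm u_4$.
\end{proof}

\begin{lemma}\label{mixed}
Let six separated lines have a cut of sign $s$ into two triples $A,B$. Suppose that $A$ contains at least two pairs of sign $-s$, and $B$ at least two pairs of sign $s$. Then $B$ contains lines of both colors.
\end{lemma}

\begin{proof}
By Lemmas \ref{four}(b) and \ref{side}, $\tau_{ab}\tau_{ab'}\tau_{a'b}\tau_{a'b'}=1$ whenever $\eps_{aa'}=-s$ and $\eps_{bb'}=s$. Such pairs connect $A$ and connect $B$. Hence the quaternions can be chosen so that $\tau_{ab}=1$ for all $a\in A$ and $b\in B$.

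Fix $a\in A$. We can write $B=\{b,b',b''\}$ so that Lemma \ref{side} applies to $b,b',b'',a$. If $B$ has a pair of sign $-s$, take it as $b,b'$ and use Lemma \ref{four}(b). Otherwise use Lemma \ref{four}(a), and let $b''$ be a line whose coefficient is opposite in sign to that of $a$. We get $\tau_{bb''}=\tau_{b'b''}$. So $\tau_{bk}=\tau_{b'k}$ for all four other lines $k$, while $\tau_{bb'}=-\tau_{b'b}$. Thus $b$ and $b'$ have different colors.
\end{proof}

\subsection{The invariant}

Let the six lines of $X$ carry a reference orientation, and let $o$ be the orientation obtained by reversing a set $W$ of them. Compute the signs $\tau$ in the orientation $o$. We define $I(X,o)$ to consist of
\begin{itemize}
\item the partition into color classes;
\item if both classes have three lines, a cyclic order on each class $T$, namely the order $(i,j,k)$ for which $\tau_{ijk}=(-1)^{|W\setminus T|}$.
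\end{itemize}
Reversing all the lines changes every $\tau_{ij}$ and does not change $I(X,o)$.

\begin{lemma}\label{twist}
Let $o$ be the orientation of a cut into two triples $A,B$ which are not the color classes. Let $o'$ be obtained from $o$ by reversing $B$. Then $I(X,o')=I(X,o)$.
\end{lemma}

\begin{proof}
Let $s$ be the sign of the cut, and replace $u_j$ by $s\,u_j{\bf k}$ for $j\in B$. For a pair between $A$ and $B$, the new value of $c$ is $sb$, which has the sign of $c$ because $G=4bc$. Within $B$ all three signs $\tau$ change. So the colors are preserved.

For a class $T$ of three lines, $n=|T\cap B|$ is $1$ or $2$. Then $\tau_{ijk}$ is multiplied by $(-1)^{n-1}$, and $(-1)^{|W\setminus T|}$ by $(-1)^{3-n}$. These factors are equal.
\end{proof}

\begin{lemma}\label{uniq}
All balanced cuts of a separated configuration $S$ give the same value of $I$. We denote it by $I(S)$.
\end{lemma}

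\begin{proof}
Take two balanced cuts. Up to reversing all the lines, their orientations are equal or differ on a set $B$ with $1\le|B|\le3$. Consider the latter case, and let $A$ be the complement of $B$. For each cut form the graph of pairs whose sign is opposite to the sign of the cut. All edges of this graph lie within parts. So its degrees are at most $2$, and at most three of its edges join $A$ to $B$.

Suppose the two cuts have the same sign. Then every pair between $A$ and $B$ is an edge of exactly one of the two graphs. If $|B|=1$, this violates the bound on degrees. If $|B|\ge2$, there are at least eight such pairs, which is too many.

So the signs are opposite, and the two graphs are complementary on $A$. One of them is connected on $A$. Hence $|A|=3$, and $A$ is a part of the corresponding cut, while $B$ consists of at least two parts. Lemmas \ref{mixed} and \ref{twist} now apply.
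\end{proof}

Call an orientation \emph{admissible} if it belongs to a balanced cut, or to a cut into two triples which are not the color classes.

\begin{proposition}\label{inv}
There is a locally constant function $I$ on the oriented configurations of $\Z$ not congruent to $O_6$, which equals $I(X,o)$ for every admissible $o$. For a ring it equals $I(X,o)$ with all lines oriented alike.
\end{proposition}

\begin{proof}
Let $o$ be admissible for $X$. We claim that $I(S)=I(X,o)$ for all separated $S$ near $X$. The cut and the signs $\tau$ persist, which settles the case of a balanced cut. For a cut into triples $A,B$, some line of $A$ has equal signs in $S$ with the other two. So $o$ or $o'$ belongs to a balanced cut of $S$, and Lemma \ref{twist} proves the claim.

Every $X\in\Z$ other than $O_6$ and $C_6$ has an admissible orientation. By Lemma \ref{bal} we need only consider two bundles. Perturb them by Lemma \ref{res}, with opposite signs in the two bundles. Lemma \ref{mixed} then shows that they are not the color classes.

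Each such $X$, and each nearby point of $\Z$, is a limit of separated configurations. By the claim, $I$ is well defined and locally constant away from the rings.

It remains to show that near $C_6$ the orientation inherited from the ring is admissible for every point of $\Z$ which is not a ring. Take a sequence of such points tending to $C_6$, and put $\lambda=\max|\xi_i-\xi_j|$. Along a subsequence we are in the setting of Subsection \ref{ring}, with $t\neq0$ satisfying (\ref{cone}). So $s_1,s_2,s_3$ are all $\ge0$ or all $\le0$; say the former.
\begin{itemize}
\item Suppose all $s_i>0$. Then all pairs are eventually positive, except possibly the pairs $(i,i+1)$ with $t_i\le0$. These pairs are disjoint, so we have a balanced cut.
\item Suppose, say, $s_1=0$. Then (\ref{cone}) gives $t_1=t_2=t_4=t_5=0$, and $t_3=t_6>0$. By (\ref{lim}), the triples $\{1,2,3\}$ and $\{4,5,6\}$ eventually form a cut. They are not the color classes.
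\end{itemize}
In both cases the orientation is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

(a) There are $10\cdot4=40$ ways to divide six lines into two cyclically ordered triples. The group $\mathbb W$ acts on them. Permutations act in the natural way, and reversing the reference orientation of a line reverses the cyclic order of the triple not containing it. This action is transitive. By Proposition \ref{inv}, the monodromy group of $C_6$ lies in the stabilizer of $I(C_6)$, which has order $46080/40=1152$.

Conversely, the rotation through $\pi/3$ permutes the lines cyclically. The twist $\theta_j$ through $\pi$ about $x_j$ exchanges the lines $j\pm1$ and reverses the lines $j-1,j,j+1$. The permutations so obtained generate the stabilizer of $\{1,3,5\}\sqcup\{2,4,6\}$, of order $72$.

The element $(\theta_1\theta_2)^2$ fixes every line and reverses the lines $1,2,3,6$. Its conjugate by $\theta_4$ reverses $1,2,5,6$, so the product of the two reverses just $3$ and $5$. The conjugates of this product generate the $16$ elements which reverse an even number of lines in each triple. So the order is at least $72\cdot16=1152$. The statement on $\Cm$ follows because it is joined to $C_6$ in $\Z$.

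\medskip
(b) By Theorem \ref{T1}, the configuration $O_6$ moves only rigidly, so it admits just the twelve permutations induced by its rotations. Every other configuration preserves the partition into color classes, both of which are nonempty.

For the second claim, let $\psi$ solve $\cos2\psi=\tan\psi$, so that $\tan\psi=0.5436\ldots$ and $\psi<\pi/6$. The distance $2\sin\psi$ corresponds to the radius $0.9144\ldots$. Slide six parallel lines so that two are at the angles $\pm\psi$ from the top of their circle of tangency, and four at the angles $\pm\psi,\pm3\psi$ from the bottom. The heights of the two sets differ by at least $\cos\psi+\cos3\psi=2\sin\psi$. So the top two lines can be turned through $\pi$ about the vertical axis, which exchanges two neighbors.

The monodromy group therefore maps onto $\mathbb S_6$. It contains a reversal of just two lines, hence all reversals of an even number of lines. It also contains $\theta_1$, which reverses three lines. So it is all of $\mathbb W$.

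\medskip
(c) We may assume that $\Cm\in\Z_+$. A motion in $\Z^>$ stays in $\Z_+$. Along it, the three pairs of the cut are preserved. So is the orientation of the cut, which is unique up to reversing all the lines, and so are the signs $\tau_{ijk}$ in this orientation. Hence an element $g$ of the monodromy group permutes the three pairs, and it either reverses no line and preserves all $\tau_{ijk}$, or reverses all lines and changes all $\tau_{ijk}$.

The group $\mathbb D_3$ acts simply transitively on the lines, so it induces all six permutations of the pairs. We may thus assume that $g$ preserves each of the pairs $12$, $34$, $56$, and must show that $g=1$.

The configuration $\Cm$ is separated. Let $k,l$ belong to two different pairs other than $12$. By Lemmas \ref{four}(b) and \ref{side},
\[
\tau_{1kl}=\tau_{2kl},\qquad \tau_{12k}=\tau_{12l},
\]
and the same holds for the other pairs. By the first identity, $g$ preserves $\tau_{135}$, so it reverses no line. By the second, $\tau_{12k}$ does not depend on $k$. Since $\tau_{21k}=-\tau_{12k}$, the element $g$ cannot exchange the lines $1$ and $2$. The same is true for the other pairs, so $g=1$. \qed

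\end{document}
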